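\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defi}{Definition}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\Sph{{\mathbb S}^{d-1}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cQ{{\mathcal Q}}
\def\fm{{\mathfrak m}}
\def\eps{\varepsilon}
\def\dir{\rightsquigarrow}

\title[Green function in a cone: a short proof]{A short proof of the Green function asymptotics for random walks killed outside a cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ignatiouk-Robert's theorem on the Green function of a random walk with drift in $\Z^d$, killed on leaving an arbitrary open cone. A global bound on the Martin kernel of the free walk reduces the theorem, by dominated convergence, to the theorem of Ney and Spitzer. A one-page proof of the latter is included.
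\end{abstract}

\maketitle

\section{Introduction}

The behavior at infinity of the Green function of a transient Markov chain determines its Martin boundary, and hence its positive harmonic functions; see Chapter~IV of Woess~\cite{Woess}. For a random walk with drift in $\Z^d$, this behavior was found by Ney and Spitzer~\cite{NS}, who summed refined local limit estimates over time. A second proof, for bounded jumps, analyzes a singular Fourier integral \cite[Theorem~25.15]{Woess}. Ballu~\cite{Ballu} has extended it to Markov-additive processes.

For walks with drift killed outside a cone, the limits of the Martin kernel were identified by Ignatiouk-Robert and Loree~\cite{IL} in the quadrant and studied by Ignatiouk-Robert~\cite{I20} in convex cones. Hoang, Raschel and Tarrago~\cite{HRT} used the Ney--Spitzer theorem to obtain Green function asymptotics for singular walks in the quadrant. Centered walks require other methods, for which see~\cite{DRTW}.

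The subject of this paper is the main theorem of Ignatiouk-Robert~\cite{I24}, which gives the exact asymptotics in every interior direction of any open cone, convex or not. The proof there writes the Green function as a $d$-fold Cauchy integral, continues the numerator analytically, and moves the torus of integration onto a singularity. It then adapts Woess' analysis to the resulting integral and appeals to Duraj~\cite{Duraj} to show that the leading coefficient does not vanish.

We return to the more direct plan of \cite[Section~2]{IL}: decompose the free Green function at the exit time and take the limit inside the expectation. The difficulty is the exchange of limits, which is justified in~\cite{IL} by a truncation, sample path large deviations and a ratio limit theorem. Our observation is that no truncation is needed. The Martin kernel of the free walk satisfies a bound, \eqref{kernel-bound} below, that holds for all pairs of points and supplies a summable majorant. Positivity of the leading coefficient follows from the same estimates. Fourier analysis is then needed only for the free walk, and that case is also proved here by dominated convergence. Beyond textbook facts, we quote only the convex geometry needed to state the theorem.

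\section{Main results}

Let $(Z(n))$ be a random walk on $\Z^d$, $d\geq1$, with jump distribution $\mu$, and let $\cC\subset\R^d$ be a non-empty open cone with vertex $0$. Put $\cE=\Z^d\cap\cC$, $\tau=\inf\{n\geq0: Z(n)\notin\cC\}$ and
\[
G_\cC(k,m)=\sum_{n\geq0}\P_k(Z(n)=m,\ \tau>n),\qquad k,m\in\cE .
\]
Write $P(\alpha)=\sum_{x\in\Z^d}\mu(x)e^{\alpha\cdot x}$ and $D=\{\alpha\in\R^d:P(\alpha)\leq1\}$. The hypotheses are those of~\cite{I24}.

\medskip\noindent
{\em (A1): The walk is irreducible on $\Z^d$, its mean jump is not zero, and $P<\infty$ on a neighborhood of $D$.}

\medskip\noindent
{\em (A2): For all $k,j\in\cE$, one has $\P_k(Z(n)=j,\ \tau>n)>0$ for some $n\geq1$.}

\medskip
Under (A1), it is classical \cite{Hennequin,NS} that $D$ is compact and strictly convex, that $P=1$ and $\nabla P\neq0$ on $\partial D$, and that $\nabla P/\|\nabla P\|$ maps $\partial D$ homeomorphically onto the unit sphere $\Sph$. Denote the inverse map by $u\mapsto\alpha(u)$. Thus $\alpha(u)$ is the unique maximizer of $\alpha\cdot u$ over $\alpha\in D$.

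\begin{defi}
For $u\in\Sph$, let $\fm(u)$ and $\cQ(u)$ be the gradient and the Hessian matrix of $P$ at $\alpha(u)$. Let $Q_u$ be the matrix, in an orthonormal basis of $u^\perp$, of the restriction of the quadratic form $\cQ(u)$ to $u^\perp$, with $\det Q_u=1$ if $d=1$. We set
\[
c(u)=\frac{\|\fm(u)\|^{(d-3)/2}}{(2\pi)^{(d-1)/2}\sqrt{\det Q_u}},
\qquad
h_\alpha(k)=e^{\alpha\cdot k}-\E_k\bigl(e^{\alpha\cdot Z(\tau)},\ \tau<\infty\bigr).
\]
For $m\neq0$ we put $u_m=m/\|m\|$. The notation $m\dir u$ means that $\|m\|\to\infty$ and $u_m\to u$.
\end{defi}

The matrix $\cQ(u)$ is positive definite because the support of $\mu$ spans $\R^d$. Cramer's rule, in an orthonormal basis starting with $u$, gives
\begin{equation}\label{cramer}
\det Q_u=\bigl(u\cdot\cQ(u)^{-1}u\bigr)\det\cQ(u).
\end{equation}
In particular, the function $c$ is continuous and positive on $\Sph$.

\begin{theorem}[Ignatiouk-Robert \cite{I24}]\label{main}
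Assume (A1) and (A2), and let $k\in\cE$ and $u\in\Sph\cap\cC$. Then $0<h_{\alpha(u)}(k)<\infty$ and, as $m\dir u$ in $\cE$,
\begin{equation}\label{main-eq}
G_\cC(k,m)\sim h_{\alpha(u_m)}(k)\,c(u_m)\,\|m\|^{-(d-1)/2}\,e^{-\alpha(u_m)\cdot m}.
\end{equation}
Moreover, $h_{\alpha(u_m)}(k)\to h_{\alpha(u)}(k)$.
\end{theorem}

Passing to subsequences shows that \eqref{main-eq} is uniform for $u_m$ in compact subsets of $\Sph\cap\cC$. Taking quotients gives the limit of the Martin kernel.

\begin{cor}
Assume (A1) and (A2). If $k,k_0\in\cE$ and $m\dir u\in\Sph\cap\cC$, then $G_\cC(k,m)/G_\cC(k_0,m)\to h_{\alpha(u)}(k)/h_{\alpha(u)}(k_0)$.
\end{cor}

Formula \eqref{main-eq} corrects two misprints in the statement given in the October 2023 arXiv version of~\cite{I24}. First, the exponent is printed there with a plus sign, although Lemma~3.3 of that paper has the minus sign. Second, the factor $\|\fm\|^{(d-3)/2}(\det Q_u)^{-1/2}$ is printed as $\|\fm\|^{-1}(\det Q_u)^{1/2}$. To see that the latter must be changed, replace $\mu$ by $(1-\theta)\delta_0+\theta\mu$ with $0<\theta<1$. This preserves $\alpha(u)$ and $h_\alpha$, multiplies $\fm$ and $Q_u$ by $\theta$, and multiplies $G_\cC$ by $\theta^{-1}$. Our factor is multiplied by $\theta^{-1}$, as it should be, and the printed one by $\theta^{(d-3)/2}$.

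\medskip
The idea of the proof is as follows. For $k\in\cE$ and $\ell,m\in\Z^d$, let
\begin{gather*}
G(m)=\sum_{n\geq0}\P_0(Z(n)=m),\qquad K(\ell,m)=\frac{G(m-\ell)}{G(m)},\\
\nu_k(\ell)=\P_k(\tau<\infty,\ Z(\tau)=\ell).
\end{gather*}
These are the Green function and the Martin kernel of the free walk, and the exit distribution. By the strong Markov property at time $\tau$,
\begin{equation}\label{decomposition}
\frac{G_\cC(k,m)}{G(m)}=K(k,m)-\sum_{\ell\in\Z^d\setminus\cE}\nu_k(\ell)K(\ell,m),\qquad k,m\in\cE.
\end{equation}
Lemma~\ref{free} gives the asymptotics of $G$. Lemma~\ref{kernel} deduces that $K(\ell,m)\to e^{\alpha(u)\cdot\ell}$, and that $K(\ell,m)$ never exceeds $e^{\alpha(u_m)\cdot\ell}$ by more than a factor polynomial in $\ell$. It also shows that $G(\ell)e^{\alpha(u)\cdot\ell}$ decays exponentially outside the cone. Since $\nu_k$ is at most a constant times $G$, the right-hand side of \eqref{decomposition} tends to $h_{\alpha(u)}(k)$.

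\section{Proof of Theorem~\ref{main}}

We put $\kappa=(d-1)/2$. The letter $C$ denotes positive constants whose value may change from line to line.

The first lemma is the theorem of Ney and Spitzer \cite[Theorem~2.2]{NS}, and a reader who accepts it may go on to Lemma~\ref{kernel}. The proof keeps their plan of adding up local limits over time, but works in continuous time, a device used for lattice Green functions in \cite{Hara,MS} and, with drift, in~\cite{LS}. A Chernoff bound takes the place of error terms in the local limit theorem.

\begin{lemma}\label{free}{\bf The free Green function}.
Under (A1), $0<G(m)<\infty$ for all $m\in\Z^d$, and
\[
G(m)\sim c(u_m)\,\|m\|^{-\kappa}e^{-\alpha(u_m)\cdot m}\qquad\text{as }\|m\|\to\infty.
\]
\end{lemma}

\begin{proof}
Choose $\rho>0$ so that $P$ is finite on a neighborhood of the compact set $D_\rho=\{\beta\in\R^d:\operatorname{dist}(\beta,D)\leq\rho\}$. Then the series $P(z)$ and each of its derivatives are bounded on $\{z\in\C^d:\operatorname{Re}z\in D_\rho\}$, so the Taylor remainders below are uniform in the base point. There is $\eta>0$ such that, for $\beta\in D_\rho$ and $s\in[-\pi,\pi]^d$,
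\begin{equation}\label{quadratic}
P(\beta)-\operatorname{Re}P(\beta+is)=\frac12\sum_x\mu(x)e^{\beta\cdot x}\,|1-e^{is\cdot x}|^2\geq\eta\|s\|^2 .
\end{equation}
Indeed, by irreducibility each basis vector $e_j$ is a sum $x_1+\dots+x_n$ of points in the support of $\mu$. Then $\frac2\pi|s_j|\leq|1-e^{is_j}|\leq\sum_{r}|1-e^{is\cdot x_r}|$, and the finitely many weights $\mu(x_r)e^{\beta\cdot x_r}$ are bounded away from zero on $D_\rho$.

Let $p_t(m)=\sum_{n\geq0}e^{-t}\frac{t^n}{n!}\,\P_0(Z(n)=m)$. Then $G(m)=\int_0^\infty p_t(m)\,dt$, and $\sum_mp_t(m)e^{z\cdot m}=e^{t(P(z)-1)}$ when $\operatorname{Re}z\in D_\rho$. Fourier inversion and \eqref{quadratic} give, for $\beta\in D_\rho$ and $t\geq0$,
\begin{align}
e^{\beta\cdot m}p_t(m)&=(2\pi)^{-d}\int_{[-\pi,\pi]^d}e^{t(P(\beta+is)-1)-is\cdot m}\,ds\label{fourier}\\
&\leq C(1+t)^{-d/2}e^{t(P(\beta)-1)}.\label{chernoff}
\end{align}
Since $\nabla P(0)\neq0$, we can take $\beta$ with $P(\beta)<1$, which shows that $G$ is finite. It is positive by irreducibility.

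By compactness of $\Sph$, it suffices to prove the asymptotics along a sequence $m\dir u$, for an arbitrary $u\in\Sph$. Put
\[
a=\alpha(u_m),\qquad v=\fm(u_m),\qquad T=\|m\|/\|v\|,
\]
so that $P(a)=1$, $\nabla P(a)=v$, $m=Tv$ and $T\to\infty$. The substitution $t=T+y\sqrt T$ yields
\[
T^\kappa e^{a\cdot m}G(m)=\int_\R f_m(y)\,dy,\qquad f_m(y)=T^{d/2}e^{a\cdot m}p_t(m),
\]
where $f_m(y)=0$ if $t<0$. We find the limit of $f_m$, and then a majorant.

Fix $y$. Taking $\beta=a$ in \eqref{fourier} and rescaling $s$, we get
\[
f_m(y)=(2\pi)^{-d}\int_{[-\pi\sqrt T,\pi\sqrt T]^d}\exp\Bigl(t\bigl(P(a+is/\sqrt T)-1\bigr)-i\sqrt T\,s\cdot v\Bigr)\,ds .
\]
For fixed $s$, Taylor's formula shows that the exponent equals
\[
iy\,s\cdot v-\frac{t}{2T}\,s\cdot\cQ(u_m)s+O(T^{-1/2}).
\]
By \eqref{quadratic}, its real part is at most $-\eta\|s\|^2/2$ on the whole domain of integration once $t\geq T/2$. Dominated convergence therefore gives, with $\fm=\fm(u)$ and $\cQ=\cQ(u)$,
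\begin{equation}\label{gaussian}
f_m(y)\to(2\pi)^{-d}\int_{\R^d}e^{iy\,s\cdot\fm-s\cdot\cQ s/2}\,ds=\frac{\exp(-y^2\,\fm\cdot\cQ^{-1}\fm/2)}{(2\pi)^{d/2}\sqrt{\det\cQ}} .
\end{equation}

For the majorant, let $y\geq-\sqrt T$ and $b=-\operatorname{sgn}(y)\,v/(\|v\|^2\sqrt T)$. When $T$ exceeds a threshold independent of $y$, we have $a+b\in D_\rho$ and $P(a+b)-1\leq v\cdot b+C/T$, and hence
\begin{align*}
t\bigl(P(a+b)-1\bigr)-b\cdot m&\leq(t-T)\,v\cdot b+Ct/T\\
&=-|y|+C(1+y/\sqrt T)\leq C-|y|/2 .
\end{align*}
Also $T/(1+t)\leq2+4y^2$, because either $t\geq T/2$ or $|y|\geq\sqrt T/2$. So \eqref{chernoff} with $\beta=a+b$ gives the integrable bound
\[
f_m(y)\leq C(1+y^2)^{d/2}e^{-|y|/2}.
\]

We may thus integrate \eqref{gaussian} in $y$. Using $\fm=\|\fm\|u$ and \eqref{cramer}, we obtain
\[
T^\kappa e^{a\cdot m}G(m)\to\frac{(2\pi)^{-\kappa}}{\sqrt{(\fm\cdot\cQ^{-1}\fm)\det\cQ}}=\frac{(2\pi)^{-\kappa}}{\|\fm\|\sqrt{\det Q_u}}=\frac{c(u)}{\|\fm\|^{\kappa}}.
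\]
Since $T\sim\|m\|/\|\fm\|$ and $c(u_m)\to c(u)$, the lemma follows.
\end{proof}

In the next lemma, the compactness argument for (ii) is borrowed from the proof of Lemma~3.2 of~\cite{I24}.

\begin{lemma}\label{kernel}{\bf Estimates for the free walk}.
Assume (A1) and let $u\in\Sph$.
\begin{itemize}
\item[(i)] For each $\ell\in\Z^d$, $K(\ell,m)\to e^{\alpha(u)\cdot\ell}$ as $m\dir u$. Moreover, there is $C$ such that
\begin{equation}\label{kernel-bound}
K(\ell,m)\leq C(1+\|\ell\|)^\kappa e^{\alpha(u_m)\cdot\ell}\qquad\text{for all }\ell,m\in\Z^d,\ m\neq0 .
\end{equation}
\item[(ii)] For each open cone $\Gamma$ containing $u$, there are $C,\eps>0$ such that
\begin{equation}\label{off-cone}
G(x)e^{\alpha(u)\cdot x}\leq Ce^{-2\eps\|x\|}\qquad\text{for all }x\in\Z^d\setminus\Gamma .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Let $\gamma(x)=\max_{\alpha\in D}\alpha\cdot x$, so that $\gamma(x)=\alpha(u_x)\cdot x$ for $x\neq0$. Define $g$ by
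\begin{equation}\label{two-sided}
G(x)=g(x)(1+\|x\|)^{-\kappa}e^{-\gamma(x)},\qquad x\in\Z^d .
\end{equation}
By Lemma~\ref{free}, $g$ lies between two positive constants on all of $\Z^d$, and $g(x)\to c(u)$ as $x\dir u$.

(i) We have
\[
K(\ell,m)=\frac{g(m-\ell)}{g(m)}\left(\frac{1+\|m\|}{1+\|m-\ell\|}\right)^{\kappa}e^{\gamma(m)-\gamma(m-\ell)} .
\]
The product of the first two factors is at most $C(1+\|\ell\|)^\kappa$, and it tends to $1$ as $m\dir u$. Since $\gamma(x)\geq\alpha\cdot x$ for every $\alpha\in D$,
\[
\alpha(u_{m-\ell})\cdot\ell\leq\gamma(m)-\gamma(m-\ell)\leq\alpha(u_m)\cdot\ell ,
\]
the first inequality holding for $m\neq\ell$ and the second for $m\neq0$. The second gives \eqref{kernel-bound}. Both bounds tend to $\alpha(u)\cdot\ell$ as $m\dir u$, which gives the limit.

(ii) For a unit vector $w\neq u$, we have $\gamma(w)>\alpha(u)\cdot w$, because the maximum defining $\gamma(w)$ is attained only at $\alpha(w)\neq\alpha(u)$. By continuity, the difference is at least some $2\eps>0$ on the compact set $\Sph\setminus\Gamma$. By homogeneity, $\gamma(x)\geq\alpha(u)\cdot x+2\eps\|x\|$ for $x\notin\Gamma$. Now apply \eqref{two-sided}.
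\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $\delta\in(0,1)$ so that the open ball $B(u,\delta)$ lies in $\cC$, and let $\Gamma=\bigcup_{r>0}B(ru,r\delta)$. This is an open cone with $u\in\Gamma\subset\cC$ and $\Gamma+\Gamma\subset\Gamma$. Let $\eps$ be as in \eqref{off-cone}.

By irreducibility, $\P_0(Z(n)=k)>0$ for some $n$, and $G(\ell)\geq\P_0(Z(n)=k)\,G(\ell-k)$ by the Markov property. Hence $\nu_k(\ell)\leq G(\ell-k)\leq C_kG(\ell)$, where $C_k$ denotes constants that may depend on $k$. As soon as $\|\alpha(u_m)-\alpha(u)\|\leq\eps$, it follows from \eqref{off-cone} and \eqref{kernel-bound} that, for all $\ell\in\Z^d\setminus\cE$,
\[
\nu_k(\ell)e^{\alpha(u_m)\cdot\ell}\leq C_ke^{-\eps\|\ell\|},
\qquad
\nu_k(\ell)K(\ell,m)\leq C_k(1+\|\ell\|)^\kappa e^{-\eps\|\ell\|}.
\]
Both right-hand sides are summable in $\ell$, and both left-hand sides tend to $\nu_k(\ell)e^{\alpha(u)\cdot\ell}$ as $m\dir u$. Apply dominated convergence in the definition of $h_{\alpha(u_m)}(k)$ and in \eqref{decomposition}. We find that $h_{\alpha(u)}(k)$ is finite and that
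\begin{equation}\label{limits}
h_{\alpha(u_m)}(k)\to h_{\alpha(u)}(k),\qquad\frac{G_\cC(k,m)}{G(m)}\to h_{\alpha(u)}(k),
\end{equation}
for every $k\in\cE$.

It remains to show that the limit is positive. As in \cite[Lemma~4.1]{IL} and \cite[Lemma~3.4]{I24}, we first treat one point of the cone. Let $r>\sqrt d/\delta$ and take $j\in\Z^d$ with $\|j-ru\|\leq\sqrt d$, so that $j\in\Gamma$. If $\ell\in\Z^d\setminus\cE$, then $\ell\notin\Gamma$, so $x=\ell-j$ satisfies $x\notin\Gamma$ and $\|x\|\geq r\delta-\sqrt d$. Since $\nu_j(\ell)\leq G(x)$, the bound \eqref{off-cone} gives
\[
e^{-\alpha(u)\cdot j}h_{\alpha(u)}(j)=1-\sum_{\ell\in\Z^d\setminus\cE}\nu_j(\ell)e^{\alpha(u)\cdot(\ell-j)}
\geq1-C\sum_{\substack{x\in\Z^d\\ \|x\|\geq r\delta-\sqrt d}}e^{-2\eps\|x\|},
\]
with $C$ independent of $r$. Fix $r$ so large that the right-hand side is positive. By (A2), $q=\P_k(Z(n)=j,\ \tau>n)>0$ for some $n$, and $G_\cC(k,m)\geq q\,G_\cC(j,m)$ by the Markov property. Dividing by $G(m)$ and using \eqref{limits}, we get $h_{\alpha(u)}(k)\geq q\,h_{\alpha(u)}(j)>0$.

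Consequently \eqref{limits} implies $G_\cC(k,m)\sim h_{\alpha(u_m)}(k)\,G(m)$, and Lemma~\ref{free} turns this into \eqref{main-eq}.
\end{proof}

\end{document}
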